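\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions List}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof of momentum diffusion for randomly kicked particles in a periodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle in a one-dimensional periodic potential receives symmetric, position-dependent momentum kicks at Poisson times. Clark and Maes showed that its rescaled momentum tends to a Brownian motion, and its rescaled position to the integral of that motion. We give a short proof which needs neither their reflection symmetry of the medium nor their smoothness and exponential tail conditions on the kicks. There are two steps: (1) time reversal bounds the integrated force when the initial point is distributed by Lebesgue measure; (2) the mean ergodic theorem shows that a probability density spreads out, which makes that bound negligible.
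\end{abstract}

\section{Introduction}

A mechanical system that is driven by noise and has no friction heats up indefinitely. One expects it to forget any bounded potential, so that its momentum ends up diffusing freely. The obstacle to a proof is that the system keeps returning to low energies, where the potential is not a small perturbation. These returns take a vanishing fraction of the time, but that does not make them harmless: biasing a simple random walk at a single site changes its scaling limit to a skew Brownian motion \cite{HS}.

Clark and Maes \cite{CM} overcame this obstacle for a linear Boltzmann equation describing a kicked particle in a periodic medium. They cut the trajectory into stretches of high and low energy, compare the former with a random walk, analyze the boundary crossing distributions, and cancel the bias of the latter by a reflection symmetry of the medium. Without that symmetry they obtain the limit of the absolute value of the momentum.

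For a related model with weak friction, Clark and Dubois \cite{CD} later bounded the integrated force sharply, using Nummelin splitting and the resolvent estimates of \cite{CD2}. Clark \cite{C} found its limit law, and remarked that the same techniques could be applied to the model of \cite{CM}. More recently, Dolgopyat, Fayad, Koralov and Yan \cite{DFKY} obtained a reflected Brownian limit for a pair of noisy rotors, again by treating high and low energies separately.

The proof below does not cut the trajectory into pieces. It rests on the invariance of Lebesgue measure, and its main tool comes from the theory of additive functionals of stationary Markov processes \cite{KV,DFGW,KLO}. That tool is the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, extended to nonreversible processes in \cite{Wu,SVY}. For a stationary probability law it gives bounds of order $t^{1/2}$, just too weak for our purpose. The point of this paper is that when the invariant measure is infinite, the mean ergodic theorem can improve $O(t^{1/2})$ to $o(t^{1/2})$. This gives no rate, in contrast with \cite{CD}, but none is needed.

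From \cite{CM} we keep the splitting of the momentum into kicks and drift, the use of a martingale limit theorem for the kicks, and the idea of comparing the momentum with a square root of the energy. Functions that are constant along orbits are also basic to Freidlin--Wentzell averaging; see \cite{HP} for periodic potentials. The only substantial results that we quote are the martingale functional central limit theorem and the mean ergodic theorem.

Section~\ref{SecResult} describes the model and states the theorem. Section~\ref{SecMart} rewrites the quadratic variation of the kicks. Section~\ref{SecEst} contains the one estimate on which everything depends, and Section~\ref{SecDrift} applies it to the force. The pieces are assembled in Section~\ref{SecMain}. An appendix constructs the Hamiltonian flow for potentials that are merely differentiable.

\section{Main result}\label{SecResult}

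\subsection{Informal description}

The particle has position $X_t\in\R$ and momentum $K_t\in\R$. Its Hamiltonian is $H(x,k)=\frac12k^2+V(x)$, where $V$ has period $1$. At position $x$ it receives a kick $v$ at rate $j_x(v)\,dv$. Here $j\geq0$ is a Borel function, of period $1$ in $x$, with $\int dv\,j_x(v)\leq\cR$ for a constant $\cR$. The phase space density obeys
\begin{equation}\label{Boltzmann}
\partial_tP_t(x,k)=-k\,\partial_xP_t(x,k)+V'(x)\,\partial_kP_t(x,k)+\int_\R dv\,j_x(v)\big(P_t(x,k-v)-P_t(x,k)\big).
\end{equation}

To construct the process, set
\[
Sg(x,k)=\int_\R dv\,j_x(v)\big(g(x,k+v)-g(x,k)\big),\qquad Q=1+\cR^{-1}S .
\]
Then $Q$ is a Markov kernel. The state is updated by $Q$ whenever an independent Poisson clock of rate $\cR$ rings. In between, it follows the flow $\Phi_t$ of $\dot x=k$, $\dot k=-V'(x)$. Paths are taken right-continuous. The flow preserves $H$ and Lebesgue measure; see Appendix~\ref{AppFlow} if $V$ is not $C^2$.

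A fast particle crosses many cells between two kicks. The diffusion constant should therefore be the spatial mean $\sigma$ of the local variance rate $q$:
\[
q(x)=\int_\R dv\,j_x(v)\,v^2,\qquad \sigma=\int_0^1dx\,q(x).
\]

\subsection{Strategy of proof}

Let $M_t$ be the sum of the kicks up to time $t$. Then
\begin{equation}\label{Split}
K_t=K_0+M_t+D_t,\qquad D_t=-\int_0^tdr\,V'(X_r).
\end{equation}
For symmetric kicks, $M$ is a martingale with predictable quadratic variation $\langle M\rangle_t=\int_0^tdr\,q(X_r)$. We have to show that $\langle M\rangle_t-\sigma t$ is $o(t)$ and that $D_t$ is $o(t^{1/2})$.

Both are functionals of the Markov process $Z_t=(X_t \bmod 1,\,K_t)$ on the cylinder $\Sigma=(\R/\Z)\times\R$. Let $m$ be Lebesgue measure on $\Sigma$, and let $L^2$ be the real space $L^2(m)$, with inner product $(\cdot,\cdot)$. For a Borel function $g$ on $\Sigma$, define
\begin{equation}\label{DefJ}
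J^g_t=\sum_{0<r\leq t}\big(g(Z_r)-g(Z_{r^-})\big).
\end{equation}
Thus $g(Z_t)-g(Z_0)-J^g_t$ is the total change of $g$ between kicks. We show that $J^g_t$ is $o(t^{1/2})$ for \emph{every} bounded $g\in L^2$. One explicit choice of $g$ then controls $\langle M\rangle_t$, and another controls $D_t$.

We write $\PP_z,\E_z$ for the process $Z$ started at $z$, and $\E_f$ when $Z_0$ has probability density $f$ with respect to $m$.

\subsection{Main theorem}

The following conditions are in force throughout.

\begin{assumptions}\label{Assump}\text{ }
\begin{enumerate}[I.]
\item $\inf_x q(x)>0$.
\item $r_4:=\sup_x\int_\R dv\,j_x(v)\,v^4<\infty$.
\item $j_x(v)=j_x(-v)$.
\item $V$ is differentiable, $V'$ is bounded, and $0\leq V\leq\bar V$ for a constant $\bar V$.
\end{enumerate}
\end{assumptions}

By the Cauchy--Schwarz inequality, $q\leq(\cR r_4)^{1/2}$ is bounded.

\begin{theorem}[Main result]\label{MainThm}
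Assume List~\ref{Assump}, and let $(X_0,K_0)$ have a probability density $P_0\in L^1(\R^2)$. Let $\mathbf B$ be a Brownian motion started at $0$ with $\E[\mathbf B_s^2]=\sigma s$. Then, as $t\to\infty$,
\[
\big(t^{-3/2}X_{st},\,t^{-1/2}K_{st}\big)_{s\geq0}\ \Longrightarrow\ \Big(\int_0^sdr\,\mathbf B_r,\ \mathbf B_s\Big)_{s\geq0}.
\]
\end{theorem}

The arrow denotes convergence in distribution in Skorokhod space. Since the limit is continuous, one may equally use the uniform metric on bounded time intervals.

This contains the main theorem of Clark and Maes \cite[Theorem 2.3]{CM}, because their first list of assumptions implies List~\ref{Assump}. Their second list (exponential tails, a derivative bound on the kick densities, and the reflection symmetry) is not needed, and neither are the second moments of $P_0$.

\section{A martingale central limit theorem}\label{SecMart}

\begin{theorem}\label{ThmMart}
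If $Z_0$ has a density $f\in L^2$, then $(t^{-1/2}M_{st})_{s\geq0}\Longrightarrow\mathbf B$.
\end{theorem}

We prove this in Section~\ref{SecMain}. The preparation is a pathwise identity, obtained from a corrector of the kind that is standard in homogenization.

\begin{lemma}\label{LemBracket}
There are bounded functions $u,w\in L^2$ such that
\[
\langle M\rangle_t-\sigma t=u(Z_t)-u(Z_0)-J^u_t+\int_0^tdr\,w(Z_r).
\]
\end{lemma}

\begin{proof}
The function $\chi(x)=\int_0^xda\,(q(a)-\sigma)$ is periodic and Lipschitz. Put $\psi(k)=k/(1+k^2)$ and
\[
u(x,k)=\chi(x)\,\psi(k),\qquad w(x,k)=\frac{q(x)-\sigma}{1+k^2}+\chi(x)\,V'(x)\,\psi'(k).
\]
Both functions are $O\big((1+|k|)^{-1}\big)$, so they are bounded and lie in $L^2$. The substitution rule, which holds for bounded Borel integrands, gives $d\chi(X_r)=(q(X_r)-\sigma)K_r\,dr$. Between kicks, $u(Z_r)$ is therefore absolutely continuous with derivative
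\[
(q(X_r)-\sigma)\,K_r\,\psi(K_r)-\chi(X_r)\,V'(X_r)\,\psi'(K_r)=q(X_r)-\sigma-w(Z_r).
\]
Now integrate over $[0,t]$.
\end{proof}

\section{Estimates from the invariant measure}\label{SecEst}

By (III), the substitution $(k,v)\mapsto(k+v,-v)$ preserves the measure $j_x(v)\,dx\,dk\,dv$. Hence the kernel $Q$ is symmetric with respect to $m$. In particular it preserves $m$, and by Jensen's inequality it is a contraction on $L^2$. Expanding the square shows that, for $g\in L^2$,
\begin{equation}\label{Dirichlet}
\cE(g):=\int_\Sigma dx\,dk\int_\R dv\,j_x(v)\big(g(x,k+v)-g(x,k)\big)^2=-2\,(g,Sg)<\infty .
\end{equation}

\subsection{Time reversal}

Let $\PP_m=\int m(dz)\,\PP_z$, a $\sigma$-finite measure on paths, and let $\E_m$ be its integral. Define $\hat\PP_m$ in the same way for the dynamics with flow $\Phi_{-t}$ and the same kicks.

\begin{lemma}\label{LemReverse}
Under both $\PP_m$ and $\hat\PP_m$, the state at any fixed time is distributed by $m$. For fixed $t$, the reversed path $\hat Z_s=Z_{(t-s)^-}$, $0\leq s\leq t$, has distribution $\hat\PP_m$ under $\PP_m$. (Here $Z_{0^-}=Z_0$.)
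\end{lemma}

\begin{proof}
Condition on the times $0<t_1<\dots<t_n<t$ at which the clock rings. The path is then determined by the Markov chain
\[
Z_0,\ Z_{t_1^-},\ Z_{t_1},\ \dots,\ Z_{t_n^-},\ Z_{t_n},\ Z_t ,
\]
whose steps are alternately flow maps and the kernel $Q$. Each step preserves $m$, in either dynamics, which gives the first claim. The reversal of $\Phi_r$ with respect to $m$ is $\Phi_{-r}$, and that of $Q$ is $Q$. So the chain read backwards is the chain of the second dynamics, started from $m$, with rings at $t-t_n,\dots,t-t_1$. Finally, the law of the Poisson clock on $[0,t]$ is invariant under $r\mapsto t-r$.
\end{proof}

The next lemma is the Lyons--Zheng argument in our setting.

\begin{lemma}\label{LemMax}
For bounded $g\in L^2$,
\[
\E_m\Big[\sup_{s\leq t}|J^g_s|^2\Big]\leq9\,t\,\cE(g).
\]
\end{lemma}

\begin{proof}
Under each $\PP_z$, the compensated sum $N_s=J^g_s-\int_0^sdr\,Sg(Z_r)$ is a martingale with
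\[
\langle N\rangle_t=\int_0^tdr\int_\R dv\,j_{X_r}(v)\big(g(X_r,K_r+v)-g(X_r,K_r)\big)^2 .
\]
Apply Doob's inequality under $\PP_z$ and integrate over $z$. Since $m$ is invariant,
\[
\E_m\Big[\sup_{s\leq t}N_s^2\Big]\leq4\,\E_m\big[\langle N\rangle_t\big]=4\,t\,\cE(g).
\]
The same computation holds under $\hat\PP_m$. So if $\hat N$ denotes the functional $N$ evaluated on the reversed path $\hat Z$, then $\hat N$ obeys the same bound, by Lemma~\ref{LemReverse}.

Reversing a path changes the sign of each jump of $g$ and leaves time integrals unchanged. Whenever $s$ is not a jump time of $Z$, we thus have
\[
\hat N_t-\hat N_{t-s}=-J^g_s-\int_0^sdr\,Sg(Z_r),
\qquad\text{and so}\qquad
2J^g_s=N_s-\hat N_t+\hat N_{t-s}.
\]
By right-continuity, $2\sup_{s\leq t}|J^g_s|\leq\sup_{s\leq t}|N_s|+2\sup_{s\leq t}|\hat N_s|$ almost everywhere. The triangle inequality in $L^2(\PP_m)$ finishes the proof.
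\end{proof}

\subsection{Spreading of the density}

Let $Z_0$ have a probability density $f\in L^2$. Denote the density of $Z_r$ by $f_r$, and put $\bar f_T=\frac1T\int_0^Tdr\,f_r$.

We use the mean ergodic theorem in the following form \cite[Section V.4]{EN}: \emph{if $e^{rL}$ is a strongly continuous contraction semigroup on a Hilbert space, then for every vector $f$ the averages $\frac1T\int_0^Tdr\,e^{rL}f$ converge in norm, as $T\to\infty$, to an element of $\ker L$.}

\begin{lemma}\label{LemSpread}
$\|\bar f_T\|_2\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
The maps $U_rh=h\circ\Phi_{-r}$ form a strongly continuous unitary group on $L^2$, whose generator $A$ is skew-adjoint. Conditioning on the clock gives
\[
f_r=e^{-\cR r}\sum_{n\geq0}\cR^n\int_{0<t_1<\dots<t_n<r}dt_1\cdots dt_n\;U_{r-t_n}Q\cdots U_{t_2-t_1}Q\,U_{t_1}f .
\]
This is the Dyson series for $e^{r(A+S)}f$, and it shows that this semigroup is contractive. Hence $\bar f_T$ converges in $L^2$ to some $h$ with $(A+S)h=0$. Since $(h,Ah)=0$, we get $(h,Sh)=0$, that is, $\cE(h)=0$. By \eqref{Dirichlet} and (I), for almost every $x$ the function $h(x,\cdot)\in L^2(\R)$ has a period $v\neq0$. A periodic function in $L^2(\R)$ vanishes, so $h=0$.
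\end{proof}

\begin{proposition}\label{PropKey}
Let $f\in L^2$ be a probability density and let $g\in L^2$ be bounded. As $t\to\infty$,
\[
\E_f\Big[\int_0^tdr\,|g(Z_r)|\Big]=o(t)
\qquad\text{and}\qquad
\E_f\Big[\sup_{s\leq t}|J^g_s|\Big]=o(t^{1/2}).
\]
\end{proposition}

\begin{proof}
The first expectation equals $t\,(\bar f_t,|g|)\leq t\,\|\bar f_t\|_2\|g\|_2$, which is $o(t)$ by Lemma~\ref{LemSpread}.

For the second, put $G_t(z)=\E_z[\sup_{s\leq t}|J^g_s|]$. Jensen's inequality and Lemma~\ref{LemMax} give $\|G_t\|_2\leq3\,(t\,\cE(g))^{1/2}$. Let $0\leq r\leq T$. The absolute values of the jumps of $g$ up to time $r$ have expected sum at most $2\|g\|_\infty\cR T$. The Markov property at time $r$ therefore yields
\[
\E_f\Big[\sup_{s\leq t}|J^g_s|\Big]
\leq2\|g\|_\infty\cR T+\E_f\Big[\sup_{s\leq t}|J^g_{r+s}-J^g_r|\Big]
=2\|g\|_\infty\cR T+(f_r,G_t).
\]
Average over $r\in[0,T]$ and apply the Cauchy--Schwarz inequality:
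\[
\E_f\Big[\sup_{s\leq t}|J^g_s|\Big]\leq2\|g\|_\infty\cR T+3\,\|\bar f_T\|_2\,\big(t\,\cE(g)\big)^{1/2}.
\]
With $T=t^{1/4}$, the right side is $o(t^{1/2})$ by Lemma~\ref{LemSpread}.
\end{proof}

\section{Bounding the momentum drift}\label{SecDrift}

\begin{theorem}\label{ThmDrift}
If $Z_0$ has a density $f\in L^2$, then $\E_f\big[\sup_{s\leq t}|D_s|\big]=o(t^{1/2})$.
\end{theorem}

\begin{proof}
Define
\[
p(x,k)=\operatorname{sgn}(k)\sqrt{2\,\big(H(x,k)-\bar V\big)_+}\,,\qquad g(x,k)=k-p(x,k).
\]
In words, $p$ is the momentum that the particle would have left after climbing to height $\bar V$, and it is zero if the particle cannot get there. It is constant along the flow. Indeed, $H$ is conserved, $p$ vanishes when $H\leq\bar V$, and $k$ cannot change sign when $H>\bar V$. Between kicks, $g(Z_r)$ thus has the same increments as $K_r$, and so
\begin{equation}\label{DriftId}
D_s=g(Z_s)-g(Z_0)-J^g_s .
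\end{equation}

Next, $kp\geq0$ and $k^2-p^2=\min\{k^2,\,2\bar V-2V(x)\}\in[0,2\bar V]$. It follows that
\[
|g(x,k)|=|k|-|p(x,k)|\leq\min\big\{|k|,\ 2\bar V/|k|\big\}.
\]
Hence $g$ is bounded and lies in $L^2$. Apply Proposition~\ref{PropKey} to \eqref{DriftId}.
\end{proof}

\section{Proof of main results}\label{SecMain}

We use the martingale functional central limit theorem in the following form (\cite[Theorem 7.1.4]{EK}; see also \cite{Wh}). \emph{Let $M^{(t)}$ be square-integrable c\`adl\`ag martingales, started at $0$, with continuous predictable quadratic variations. Suppose that for every $s>0$, as $t\to\infty$,}
\[
\langle M^{(t)}\rangle_s\to\sigma s\ \text{ \emph{in probability}},\qquad
\E\Big[\sup_{r\leq s}\big|M^{(t)}_r-M^{(t)}_{r^-}\big|^2\Big]\to0 .
\]
\emph{Then $M^{(t)}\Longrightarrow\mathbf B$.}

\begin{proof}[Proof of Theorem~\ref{ThmMart}]
Take $M^{(t)}_s=t^{-1/2}M_{st}$. Lemma~\ref{LemBracket} and Proposition~\ref{PropKey} give
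\[
\E_f\big[\,|\langle M\rangle_{st}-\sigma st|\,\big]=o(t),
\]
which implies the first condition. The second follows from Jensen's inequality and (II), because
\[
\E_f\Big[\sum_{r\leq s}\big|M^{(t)}_r-M^{(t)}_{r^-}\big|^4\Big]\leq t^{-2}\cdot st\,r_4\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
The point $Z_0$ has density $f(x,k)=\sum_{n\in\Z}P_0(x+n,k)$. If $f\in L^2$, then \eqref{Split} and Theorems~\ref{ThmMart} and~\ref{ThmDrift} give
\begin{equation}\label{KLimit}
(t^{-1/2}K_{st})_{s\geq0}\Longrightarrow\mathbf B .
\end{equation}
In general, $f$ is the $L^1$ limit of bounded probability densities $f^{(n)}$, and these lie in $L^2$. Every bounded measurable functional $F$ of the path of $Z$ satisfies
\[
\big|\E_f[F]-\E_{f^{(n)}}[F]\big|\leq\|F\|_\infty\,\|f-f^{(n)}\|_1 .
\]
For a fixed bounded continuous function of the rescaled momentum path, this error is small uniformly in $t$. So \eqref{KLimit} holds for $f$ as well.

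Finally,
\[
t^{-3/2}X_{st}=t^{-3/2}X_0+\int_0^sdr\,t^{-1/2}K_{rt}.
\]
The first term tends to $0$ almost surely, and the map $y\mapsto(\int_0^{\cdot}dr\,y_r,\;y)$ is continuous at every continuous path $y$. The continuous mapping theorem gives the joint convergence.
\end{proof}

\appendix

\section{The Hamiltonian flow}\label{AppFlow}

For $V\in C^2$, the properties of $\Phi_t$ that we used are classical. Under (IV) alone, Newton's equations, understood in integral form, need not be uniquely solvable from every point. We check here that they are so on almost every energy level, which suffices.

The set $V(\{V'=0\})$ of critical values has measure at most $\int_{\{V'=0\}}dx\,|V'(x)|=0$. Enclose it in a Borel null set $C$, and let $\Sigma_0=\{z\in\Sigma:H(z)\notin C\}$. By Fubini's theorem, $\Sigma\setminus\Sigma_0$ is $m$-null.

Fix $E\notin C$. The turning points $\{V=E\}$ are isolated, because $V'\neq0$ there, so there are finitely many on the circle. The level set $\{H=E\}$ thus consists of finitely many closed curves, made of arcs $k=\pm\sqrt{2(E-V(x))}$. Parametrize each curve by the time $\tau$ with $d\tau=dx/k$. The integral converges at the turning points, again because $V'\neq0$, and we obtain a periodic solution of Newton's equations.

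There are no other solutions on this level. Indeed, any solution conserves $H$ by the chain rule, so on each maximal time interval where $k\neq0$ it follows an entire arc with this parametrization. The arcs take times bounded away from zero. The solution cannot pause between two of them, since the force at a turning point is nonzero.

This defines a measurable flow on $\Sigma_0$ with continuous orbits. It translates $\tau$ at fixed $E$, and $dx\,dk=d\tau\,dE$, so it preserves $m$. Set $\Phi_t$ equal to the identity off $\Sigma_0$. This convention is immaterial: the flow and $Q$ both preserve $m$, so a process started from a density almost surely never leaves $\Sigma_0$.

Lastly, for continuous $h$ of compact support, $h\circ\Phi_{-r}\to h$ pointwise as $r\to0$, with constant $L^2$ norm, and hence in $L^2$. By density of such $h$, the group $U_r$ in Lemma~\ref{LemSpread} is strongly continuous.

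\end{document}
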